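\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Col}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
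\DeclareMathOperator{\dist}{dist}

\title[Sharp estimates for differentials dual to Fenchel-Nielsen coordinates]
{Sharp universal estimates for the quadratic differentials dual to Fenchel-Nielsen coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gro{\ss}e and Rupflin estimated the holomorphic quadratic differentials dual to Fenchel-Nielsen coordinates, with constants that depend in an unspecified way on the genus and on bounds for the whole pants decomposition. We prove such estimates for every pants decomposition of every closed hyperbolic surface, with universal constants, and determine the optimal rates for both short and long curves. The proofs rest on an exact formula for the differential that changes a single length coordinate. We also obtain a sharp lower bound, independent of the genus, for the Gram matrix of the gradients of the length coordinates.
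\end{abstract}
\maketitle

\section{Introduction and results}

Let $(M,g)$ be a closed, connected, oriented hyperbolic surface of genus $\gamma\geq2$ and let $\Hol$ be its space of holomorphic quadratic differentials. The map $\Phi\mapsto\Rea\Phi$ identifies $\Hol$ with the tangent space of Teichm\"uller space, and the $L^2$-product with a multiple of the Weil-Petersson metric. Let $\E=\{\si^1,\dots,\si^{3(\gamma-1)}\}$ be a decomposition of $M$ into pairs of pants by simple closed geodesics. Its Fenchel-Nielsen coordinates are the lengths $\ell_j$ and the twist angles $\psi_j$, where a full twist corresponds to $2\pi$.

In order to differentiate a geometric quantity, such as an eigenvalue, with respect to these coordinates, one pairs its gradient with the elements $\La^j,\Psi^j\in\Hol$ that represent $\partial/\partial\ell_j$ and $\partial/\partial\psi_j$:
\[
d\ell_k(\Rea\La^j)=d\psi_k(\Rea\Psi^j)=\de^j_k,\qquad d\psi_k(\Rea\La^j)=d\ell_k(\Rea\Psi^j)=0 .
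\]
Following Gro{\ss}e and Rupflin \cite{GR}, whose notation and normalisations we keep, we compare these elements with the basis dual to the complex differentials $\partial\ell_j(\Phi)=\frac12\big(d\ell_j(\Rea\Phi)-\ii\, d\ell_j(\Rea(\ii\Phi))\big)$. This basis $\Th^j$, its renormalisation $\Om^j$ and the gradient basis $\Ga^j$ are defined by
\[
\partial\ell_k(\Th^j)=\de^j_k,\qquad \Om^j=-\Th^j/\norm{\Th^j}_2,\qquad \ip{\Phi}{\Ga^j}=\partial\ell_j(\Phi)\ \text{ for all }\Phi\in\Hol ,
\]
where $\norm{\cdot}_q$ is the norm of $L^q(M,g)$. There are then real numbers $c^j_k$ with
\[
D^j:=\La^j-\tfrac12\Th^j=\sum_k\ii\,c^j_k\,\Om^k .
\]
The main theorem of \cite{GR}, Theorem 1.2 there, concerns decompositions for which
\begin{align}
&\text{every simple closed geodesic that is not in $\E$ has length at least $2\eta$},\label{ass:eta}\\
&\ell_j\leq\bar L\text{ for every }j.\label{ass:L}
\end{align}
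It states that
\begin{equation}\label{est:GR}
\abs{c^j_k}\leq C(\gamma,\eta,\bar L)\,\ell_j\ell_k^{3/2}\qquad\text{and}\qquad\norm{D^j}_\infty\leq C(\gamma,\eta,\bar L)\,\ell_j .
\end{equation}
The constants come from a compactness argument. Here we determine what becomes of these estimates when the genus, the metric and the decomposition are arbitrary. \emph{Throughout, $C$ and $c$ denote positive universal constants.}

We begin with the basis $\Th^j$.

\begin{prop}\label{prop:Th}
For every $(M,g)$, every $\E$ and every $\Phi\in\Hol$,
\begin{equation}\label{est:frame}
c\sum_j\frac{\abs{\partial\ell_j(\Phi)}^2}{\sinh(\ell_j/2)}\leq\norm{\Phi}_2^2\leq C\sum_j\big(\ell_j^{-1}+e^{\ell_j/4}\big)\abs{\partial\ell_j(\Phi)}^2 .
\end{equation}
In particular $\norm{\Th^j}_2\leq C(\ell_j^{-1/2}+e^{\ell_j/8})$.
\end{prop}

Equivalently, the Gram matrix $G_{jk}=\ip{\Ga^j}{\Ga^k}$ satisfies
\[
c\,\operatorname{diag}\big(\min(\ell_j,e^{-\ell_j/4})\big)\leq G\leq C\operatorname{diag}\big(\sinh(\ell_j/2)\big).
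\]
A lower bound for this matrix is singled out in \cite{GR} as the main difficulty in passing from gradients to dual bases.

For a fixed genus, bases of $\Hol$ on degenerating surfaces have been studied by Masur \cite{Masur}, Wolpert \cite{W08,W12}, Rupflin and Topping \cite{RT}, Mazzeo and Swoboda \cite{MS}, and others. Under \eqref{ass:L}, a comparison like \eqref{est:frame} with constants depending on $\gamma$ and $\bar L$ is contained in \cite[Section 4]{W08} and in \cite{GR}. The earlier genus-independent estimates that we know of concern gradients or general elements of $\Hol$. Using Riera's formula \cite{Riera}, Wolpert \cite{W08} and Bridgeman and Bromberg \cite{BB} bound the entries of $G$, and obtain $G_{jj}\leq C(\ell_j+\ell_j^2e^{\ell_j/2})$. Bridgeman and Wu \cite{BW} prove uniform pointwise bounds on collars, and Wu \cite[Section 3]{Wu} proves the first inequality of \eqref{est:frame} for the sum over short curves. These results do not control $G^{-1}$ for general decompositions, nor the elements $\La^j$.

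To state our main result we set
\[
K(\ell)=\frac{\ell^{3/2}e^{\ell/2}}{(1+\ell)^{5/2}},\qquad F_2(\ell)=\frac{\ell\, e^{\ell/4}}{(1+\ell)^2},\qquad F_\infty(\ell)=\frac{\ell\, e^{\ell/2}}{(1+\ell)^2}.
\]

\begin{thm}\label{thm:La}
For every $(M,g)$, every $\E$, all $j,k$ and all real numbers $t_j$ we have
\begin{gather}
\abs{c^j_k}\leq C\ell_jK(\ell_k),\qquad\quad \sum_{k:\,\ell_k\leq1}\ell_k^{-3/2}\abs{c^j_k}\leq C\ell_j,\label{est:coeff}\\
\Big\Vert\sum_jt_jD^j\Big\Vert_2^2\leq C\sum_jt_j^2F_2(\ell_j)^2,\label{est:D2}\\
\big\Vert\La^j-\tfrac{16\pi}{\ell_j}\Ga^j\big\Vert_2\leq CF_2(\ell_j),\qquad\big\Vert\La^j-\tfrac{16\pi}{\ell_j}\Ga^j\big\Vert_\infty\leq CF_\infty(\ell_j).\label{est:LaGa}
\end{gather}
Moreover, if \eqref{ass:eta} holds for some $\eta\in(0,1]$, respectively if \eqref{ass:L} holds, then
\begin{equation}\label{est:Dinfty}
\norm{D^j}_\infty\leq C\eta^{-1/2}F_2(\ell_j),\qquad\text{respectively}\qquad\norm{D^j}_\infty\leq C\frac{e^{\bar L/2}}{(1+\bar L)^2}\,\ell_j .
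\end{equation}
\end{thm}

Thus the constant in the first estimate of \eqref{est:GR} depends on nothing but an upper bound for the single length $\ell_k$. For the twists we obtain the following form of the expansion in \cite[Theorem 1.3]{GR}.

\begin{cor}\label{cor:Psi}
For every $(M,g)$ and $\E$ we have $\Psi^j/\norm{\Psi^j}_2=-a_j\ii\Om^j+\ii\sum_{k\neq j}\tilde c^j_k\Om^k$ with real coefficients that satisfy
\[
0\leq a_j-1\leq C\ell_j^3e^{\ell_j/4},\qquad\abs{\tilde c^j_k}\leq C\ell_j^{3/2}\ell_k^{3/2}e^{\ell_k/4}.
\]
If \eqref{ass:eta} holds with $\eta\leq 1$, then $\big\Vert\Psi^j/\norm{\Psi^j}_2+\ii\Om^j\big\Vert_\infty\leq C\eta^{-1/2}\ell_j^{3/2}$.
\end{cor}

Finally we show that the rates in Proposition \ref{prop:Th} and Theorem \ref{thm:La} are attained.

\begin{thm}\label{thm:sharp}
There are universal constants $\ell_0,\eta_0,L_0>0$ such that each of the following occurs for some decomposition of some surface of genus $2$ or $3$.
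\begin{enumerate}
\item[(a)] For any given $\ell_1,\ell_2\leq\ell_0$: \ $\abs{c^1_k}\geq c\ell_1\ell_k^{3/2}$ for $k=1,2$, and $\norm{D^1}_2\geq c\ell_1\ell_2^{3/2}$.
\item[(b)] For any given $\ell_1\geq L_0$: \ $\ell_1=\max_j\ell_j$, $\norm{\Ga^1}_2\geq ce^{\ell_1/4}$, $\norm{D^1}_2\geq cF_2(\ell_1)$ and $\norm{D^1}_\infty\geq cF_\infty(\ell_1)$.
\item[(c)] For any given $\ell_1\geq L_0$: \ $\abs{c^3_1}\geq c\ell_3K(\ell_1)$.
\item[(d)] For any given $\ell_1\geq L_0$: \ $\norm{\Th^1}_2\geq ce^{\ell_1/8}$.
\item[(e)] For any given $\ell_1\leq1$ and $\eta\leq\eta_0$: \ \eqref{ass:eta} holds and $\norm{D^1}_\infty\geq c\eta^{-1/2}\ell_1$.
\end{enumerate}
\end{thm}

In particular, for large $\bar L$ the best constant in the second estimate of \eqref{est:GR} is comparable to $\bar L^{-2}e^{\bar L/2}$. By (e), that estimate is false if \eqref{ass:eta} and \eqref{ass:L} are both dropped, and \eqref{est:LaGa} is then its substitute. The bound $\ell_jK(\ell_k)$ is optimal when both curves are short, and $K$ has the smallest possible order at $0$ and at $\infty$ among bounds linear in $\ell_j$. It is not attained for every pair of lengths: for $\ell_j\leq1<\ell_k$ our proof gives $\abs{c^j_k}\leq C\ell_je^{\ell_k/4}$.

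\section{Proofs of the results}

After the preliminaries we show in Section \ref{sec:formula} that $\ip{\Phi}{\La^j}$ is an explicit integral of $\Phi$ over $\si^j$ and two orthogeodesics. In Section \ref{sec:local} we bound these integrals by integrals over the adjacent pairs of pants. The upper bounds follow in Sections \ref{sec:Th} and \ref{sec:La}, and the examples are constructed in Section \ref{sec:sharp}. The hyperbolic geometry that we use is collected in the appendix.

\subsection{Preliminaries: Gradients of lengths and estimates on collars}\label{sec:prelim}

We call a simple closed geodesic \emph{short} if its length is at most $1$, and \emph{long} otherwise. If $g=\rho^2\abs{dz}^2$, then $\abs{dz^2}=2\rho^{-2}$, and $\ip{\cdot}{\cdot}$ is the corresponding hermitian $L^2$-product, linear in the first entry. Along a unit speed curve $\alpha$ we write $\vp_\alpha=\Phi(\dot\alpha,\dot\alpha)$, so that $\abs{\vp_\alpha}=\frac12\abs\Phi$.

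Let $\si$ be any simple closed geodesic, and let $b_0dz^2$ be the zeroth Fourier mode of $\Phi\in\Hol$ on the collar $\Col(\si)$. The first variation of length gives
\begin{equation}\label{eq:dell}
\ip{\Phi}{\Ga^\si}=\partial\ell_\si(\Phi)=\frac14\int_\si\vp_\si=-\frac{\pi^2}{\ell_\si}b_0 .
\end{equation}
On the annular cover of $\si$ we have $\norm{dz^2}_2^2=32\pi^5\ell_\si^{-3}$. By unfolding, $\Ga^\si$ is therefore the Petersson series of $-\frac{\ell_\si^2}{32\pi^3}dz^2$, and
\begin{equation}\label{est:Petersson}
\abs{\Ga^\si}(p)\leq\tfrac1{4\pi}N_\si(p),\qquad N_\si(p):=\sum_{\tilde\si}\cosh^{-2}\dist(\tilde p,\tilde\si),
\end{equation}
where $\tilde p\in\Hyp$ is a lift of $p$ and $\tilde\si$ runs through the lifts of $\si$.

Write $G_{\alpha\beta}=\ip{\Ga^\alpha}{\Ga^\beta}$. By Wolpert's cosine formula \cite{W83}, $\Ima G_{\alpha\beta}$ is a universal multiple of the sum of the cosines of the angles at which $\alpha$ and $\beta$ cross. If $\alpha$ and $\beta$ are disjoint or equal, then $G_{\alpha\beta}$ is thus real, and Riera's formula \cite{Riera} reads
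\begin{equation}\label{eq:Riera}
32\pi G_{\alpha\beta}=\ell_\alpha\de_{\alpha\beta}+\sum\mathcal R(\cosh d),\qquad \mathcal R(u)=u\log\frac{u+1}{u-1}-2\geq\frac2{3u^2}.
\end{equation}
The sum is over pairs of distinct lifts of $\alpha$ and $\beta$ modulo deck transformations, and $d$ is their distance. If both curves are short, then by \cite{W08} and \cite[Theorem 1.6]{BB}
\begin{equation}\label{est:Gshort}
0\leq G_{\alpha\beta}-\tfrac{\ell_\alpha}{32\pi}\de_{\alpha\beta}\leq C\ell_\alpha^2\ell_\beta^2 .
\end{equation}

Orient $\si^j$. We use the convention that $\ell_j\psi_j/2\pi$ is the signed distance along $\si^j$ from the foot of a seam on the left to the foot of a seam on the right. The twist-length duality \cite{W82}, in the form $\ip{\Phi}{\Psi^j}=8\pi\ii\, b_0$ of \cite[Section 2.3]{GR}, gives the first identity in
\begin{equation}\label{eq:sympl}
\Psi^j=\tfrac{8\ell_j}{\pi}\,\ii\Ga^j,\qquad\Ima\ip{\Phi}{\La^j}=\tfrac4\pi\ell_j\,d\psi_j(\Rea\Phi).
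\end{equation}
The second follows from Wolpert's theorem \cite{W85} that $\Ima\ip{\cdot}{\cdot}$ is a constant multiple of $\sum_j\ell_j\,d\psi_j\wedge d\ell_j$, since the first identity shows that the constant is $4/\pi$.

As the matrix $G$ is real, the real span $\mathcal V$ of the $\Ga^k$ contains all $\Th^k$, and the splitting $\Hol=\mathcal V\oplus\ii\mathcal V$ is orthogonal for $\Rea\ip{\cdot}{\cdot}$. From $\La^j=\sum_k\partial\ell_k(\La^j)\Th^k$ we see that
\begin{equation}\label{eq:split}
\text{$\tfrac12\Th^j$ and $D^j$ are the components of $\La^j$ in $\mathcal V$ and $\ii\mathcal V$,}
\end{equation}
and that
\begin{equation}\label{eq:cmu}
c^j_k=\norm{\Th^k}_2\,\mu^j_k,\qquad\text{where}\quad\mu^j_k:=\Ima\ip{\Ga^k}{\La^j}=\ii\,\partial\ell_k(D^j).
\end{equation}

For a continuous function $f\geq0$ let $f^*_R(p)$ be the maximum of $f$ on the closed ball of radius $R$ about $p$. We abbreviate $f^*=f^*_1$ and $\Phi^*_R=\abs\Phi^*_R$. For $\Phi\in\Hol$, the mean value inequality bounds $\Phi^*_R(p)^q$ by $C_R$ times the integral of $\abs\Phi^q$ over $B_{R+1}(\tilde p)\subset\Hyp$. Integrating over $M$ and unfolding gives
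\begin{equation}\label{est:max}
\norm{\Phi^*_R}_q\leq C_R\norm\Phi_q,\qquad q=1,2,
\end{equation}
with $C_R$ depending only on $R$. We also use Bers' duality theorem \cite{Bers}, which gives
\begin{equation}\label{est:Bers}
\norm\Upsilon_\infty\leq C\sup\{\abs{\ip\Phi\Upsilon}:\Phi\in\Hol,\ \norm\Phi_1\leq1\}\qquad\text{for }\Upsilon\in\Hol .
\end{equation}

The next two lemmas are variants of known estimates. For the first compare \cite{W12,RT,BW}, and for the second \cite{W08} and \cite[Lemma 3.1]{Wu}.

\begin{lemma}\label{lem:collar}
Let $\Phi\in\Hol$. Outside the collars of the short geodesics, $\abs\Phi\leq C\norm\Phi_2$. On the collar of a short geodesic $\beta$, at distance $t$ from $\beta$,
\begin{equation}\label{est:decay}
\abs{\Phi-b_0dz^2}\leq C(\ell_\beta\cosh t)^2\max_{\partial\Col(\beta)}\abs\Phi,\qquad\abs\Phi\leq C\norm\Phi_2+\frac{8\abs{\partial\ell_\beta(\Phi)}}{\ell_\beta\cosh^2t}.
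\end{equation}
\end{lemma}

\begin{proof}
The first claim is the mean value inequality, as the injectivity radius there is at least $\frac12$. On the collar write $\Phi=\phi\,dz^2$ with $\phi=\sum b_ne^{nz}$, and let $B=\max_{\partial\Col(\beta)}\abs\Phi$. Since $\frac1\pi\leq\rho(\pm X)\leq1$, we have $\abs{b_n}\leq CBe^{-\abs nX}$. This gives $\abs{\phi-b_0}\leq CBe^{\abs s-X}$ for $\abs s\leq X-1$, and the maximum principle gives the same bound for the remaining $s$. The function $1/\rho$ is $1$-Lipschitz in $s$, so $X-\abs s\geq\rho^{-1}-\pi$. Hence $\abs{\Phi-b_0dz^2}\leq CB\rho^{-2}e^{-1/\rho}\leq CB\rho^2$. The last estimate follows from this, \eqref{eq:dell} and $B\leq C\norm\Phi_2$.
\end{proof}

\begin{lemma}\label{lem:packing}
For every $p\in M$ we have $\sum_\beta\ell_\beta^{-2}N_\beta(p)\leq C$, where the sum is over the short geodesics $\beta$ with $p\notin\Col(\beta)$. In particular
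\begin{equation}\label{est:Gmixed}
G_{\alpha\beta}\leq C\ell_\alpha\ell_\beta^2\qquad\text{if $\beta$ is short and $\alpha\cap\beta=\emptyset$.}
\end{equation}
\end{lemma}

\begin{proof}
The half-width $w_\beta$ of $\Col(\beta)$ exceeds $1$, and $e^{-w_\beta}\leq\ell_\beta$. So the lifted collar around each $\tilde\beta$ contains a unit ball whose centre has distance $\dist(\tilde p,\tilde\beta)-w_\beta+1$ from $\tilde p$. The term $\ell_\beta^{-2}\cosh^{-2}\dist(\tilde p,\tilde\beta)$ is at most $C$ times the integral of $e^{-2\dist(\tilde p,\cdot)}$ over this ball. The balls are disjoint and this function is integrable over $\Hyp$, which proves the first claim. Now \eqref{est:Gmixed} follows by integrating \eqref{est:Petersson} over $\alpha$.
\end{proof}

\subsection{An exact formula for the elements $\La^j$}\label{sec:formula}

Fix $j$, write $\si=\si^j$ and $\ell=\ell_j$, and parametrise $\si$ by arclength $x\in\R/\ell\mathbb Z$. The left and the right side of $\si$ are boundary components of pairs of pants $P_+$ and $P_-$, which may coincide. Let $P^j\subset M$ be their union, which has area at most $4\pi$.

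In $P_\pm$ there is a unique simple orthogeodesic $\de_\pm$ from this boundary component to itself. We cut $\de_+$ and $\de_-$ at their midpoints into four unit speed arcs $\de_\nu\colon[0,d_\nu]\to M$, which start at \emph{feet} $x_\nu\in\si$, $\nu=1,\dots,4$. Set
\[
\omega_\nu(t)=\frac{\cosh(d_\nu-t)}{\cosh d_\nu}\leq2e^{-t},\qquad U(x)=\sum_{\nu=1}^4\tanh(d_\nu)\,\mathcal G(x-x_\nu),\qquad\mathcal G(x)=\frac12\sum_{n\in\mathbb Z}e^{-\abs{x-n\ell}} .
\]
Here $\mathcal G$ is the Green's function of $1-\partial_x^2$ on $\si$, so $\int_\si U=\sum_\nu\tanh d_\nu\leq4$. Finally, let $S$ be the step function on $\si$ \emph{with mean value zero} that jumps by $+\frac12$ at each foot of $\de_+$ and by $-\frac12$ at each foot of $\de_-$. Its oscillation, and hence $\abs S$, is at most $1$.

\begin{lemma}\label{lem:formula}
For every $\Phi\in\Hol$,
\begin{equation}\label{eq:formula}
\ip{\Phi}{\La^j}=2\int_\si(U+2\ii S)\,\vp_\si\,dx-2\sum_{\nu=1}^4\int_0^{d_\nu}\omega_\nu\,\vp_{\de_\nu}\,dt .
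\end{equation}
\end{lemma}

The arcs $\de_\pm$ are suggested by Thurston's strip deformations, see \cite{DGK}. The variation of a geodesic is computed below as in Wolf's paper \cite{Wolf}.

\begin{proof}
Both sides are complex linear in $\Phi$, so it is enough to compare imaginary parts. By \eqref{eq:sympl} we need to compute the variation of $\psi_j$ along a family of hyperbolic metrics with $\dot g=\Rea\Phi$. By the reflection symmetry of $P_\pm$, the midpoints between the feet of $\de_\pm$ are feet of seams. Up to a multiple of $\ell/2$, the twist $\ell\psi_j/2\pi$ is therefore the mean position of the feet of $\de_-$ minus the mean position of the feet of $\de_+$.

Consider a geodesic with unit tangent $T$ and left normal $N$, and let $\vp=\Phi(T,T)$. Then $\dot g(T,T)=\Rea\vp$ and $\dot g(T,N)=-\Ima\vp$. If the geodesic moves with normal velocity $uN$, the linearised geodesic equation is
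\[
u''-u+(\nabla_T\dot g)(T,N)-\tfrac12(\nabla_N\dot g)(T,T)=0 .
\]
As $\Phi$ is holomorphic, $\nabla\dot g$ is totally symmetric. In terms of $\kappa=u'+\frac12\dot g(T,N)$ the equation becomes
\begin{equation}\label{eq:ode}
u'=\kappa+\tfrac12\Ima\vp,\qquad\kappa'=u .
\end{equation}
Suppose that a second geodesic, with data $\tilde u,\tilde\kappa$, meets the first one orthogonally throughout the deformation. Differentiating the orthogonality gives $u'-\tilde u'+\dot g(T,N)=0$, that is $\kappa=\tilde\kappa$, at the common point.

We apply this to $\si$ and to $\de=\de_+\colon[0,2d]\to M$, with feet $x_1=\de(0)$ and $x_2=\de(2d)$. On $\si$ we have $\kappa''-\kappa=\frac12\Ima\vp_\si$, so $\kappa=-\frac12\mathcal G*\Ima\vp_\si$. On $\de$, \eqref{eq:ode} gives
\[
\big(\tilde u\cosh(t-d)-\tilde\kappa\sinh(t-d)\big)'=\tfrac12\cosh(t-d)\Ima\vp_\de .
\]
The feet move along $\si$ with velocities $-\tilde u(0)$ and $\tilde u(2d)$. Integrating the last identity and using $\tilde\kappa=\kappa$ at the feet, we find that their mean velocity is
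\[
\frac14\int_0^{2d}\frac{\cosh(t-d)}{\cosh d}\Ima\vp_\de\,dt-\frac{\tanh d}4\int_\si\big(\mathcal G(x-x_1)+\mathcal G(x-x_2)\big)\Ima\vp_\si\,dx .
\]
The same computation applies to $\de_-$ with the orientation of $\si$ reversed.

The length element of $\si$ also varies. This changes the normalised position $x/\ell$ of a point $x\in[0,\ell]$ at the rate $\frac1{2\ell}\int_0^\ell(\mathbf 1_{[0,x]}-x/\ell)\Rea\vp_\si$. Adding all contributions we obtain
\[
\frac\ell{2\pi}\,d\psi_j(\Rea\Phi)=\frac14\int_\si U\Ima\vp_\si-\frac14\sum_\nu\int_0^{d_\nu}\omega_\nu\Ima\vp_{\de_\nu}+\frac12\int_\si S\Rea\vp_\si .
\]
By \eqref{eq:sympl}, eight times this identity is the imaginary part of \eqref{eq:formula}.
\end{proof}

\subsection{Estimates on the adjacent pairs of pants}\label{sec:local}

The seams and $\de_\pm$ cut $P_\pm$ into four right-angled pentagons, two for each of the other boundary components. If that component has length $b$, the pentagon has consecutive sides $d,y,h,b/2,h'$, where $d$ is half of $\de_\pm$ and $y$ lies on $\si$. The two values of $y$ add up to $\ell/2$. By \eqref{eq:pentagon},
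\begin{equation}\label{eq:pants}
\sinh d\,\sinh y=\cosh(b/2),\qquad\sinh h'\sinh(b/2)=\cosh y .
\end{equation}
Hence $d$ is at least the half-width $w$ of $\Col(\si)$, and $h'$ is at least the half-width of the collar of the other component. Folding $P_\pm$ onto one of its hexagons shows that $\de_\nu(t)$ has distance $t$ from the boundary component on which it starts, and distance at least $h'$ from the other one. Consequently
\begin{equation}\label{eq:avoid}
\text{$\de_\nu([0,w))$ is a radial segment of $\Col(\si)$, and $\de_\nu([w,d_\nu])$ meets no collar $\Col(\si^k)$.}
\end{equation}

Set $r_\nu=\log\coth d_\nu$. By Lemma \ref{lem:pentagon}, $r_\nu$ is at most each of the two values of $y$, so $r_\nu\leq\ell/4$. Let $V\subset\si$ consist of the at most eight points $x_\nu\pm r_\nu$, and define the weight
\[
\chi(x)=e^{-\dist_\si(x,V)} .
\]
A component of $\si\setminus V$ that contains a foot has length at most $\ell/2$. If some component $I$ is longer than $\ell/2$, then $S$ is thus equal to a constant $S_0$ on $I$, and we set $m=\ell-\abs I$. Otherwise we set $I=\emptyset$, $S_0=0$ and $m=\ell/2$. In both cases all components have length at most $\ell-m$, and those different from $I$ have length at most $m$. Since $S$ has mean zero,
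\begin{equation}\label{est:S0}
m\leq\ell/2\qquad\text{and}\qquad\abs{S_0}\leq m/\ell .
\end{equation}

\begin{lemma}\label{lem:trace}
For every continuous $f\geq0$ on $M$ and $q=1,2$ we have
\begin{gather}
\int_\si\chi f\,dx+\sum_\nu\int_0^{d_\nu}e^{-\abs{t-w}}f(\de_\nu(t))\,dt\leq C\norm{f^*}_{L^1(P^j)},\label{est:trace}\\
\int_{\si\setminus I}f\leq Ce^{\frac m{2q}}\norm{f^*}_{L^q(P^j)},\qquad\int_\si f\leq C\min(\ell,1)^{1-\frac1q}\,e^{\frac{\ell-m}{2q}}\norm{f^*}_{L^q(P^j)}.\label{est:trace2}
\end{gather}
\end{lemma}

\begin{proof}
On the side $y$ of a pentagon, at distance $x$ from the foot $x_\nu$, the distance to the points of $V$ that come from the same side of $\si$ is $\abs{x-r_\nu}$. Applying Lemma \ref{lem:pentagon} to these eight sides bounds the first integral. Each $\de_\nu$ is a side of a pentagon with $\ell/4\leq y\leq\ell/2$. For this pentagon $\abs{\log\coth y-w}\leq\log2$, so the same lemma bounds the other integrals.

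For $q=1$, \eqref{est:trace2} follows from the bounds on the lengths of the components of $\si\setminus V$. For $q=2$ we use $(\int f)^2\leq\int\chi^{-1}\cdot\int\chi f^2$, and that $\int\chi^{-1}=2(e^{\lambda/2}-1)$ on a component of length $\lambda$.
\end{proof}

\begin{lemma}\label{lem:long}
If $\si^j$ is long, then for $\Phi\in\Hol$ and $q=1,2$
\begin{gather}
\Big\vert\ip{\Phi}{\La^j}-4\ii\int_\si S\vp_\si\Big\vert\leq C\norm{\Phi^*}_{L^1(P^j)},\label{est:long1}\\
\abs{\ip{\Phi}{\La^j+16\ii S_0\Ga^j}}\leq Ce^{\frac m{2q}}\norm{\Phi^*}_{L^q(P^j)}.\label{est:long2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\ell>1$ and $\tanh d_\nu=e^{-r_\nu}$, we have $U\leq C\sum_\nu e^{-r_\nu-\dist_\si(\cdot,x_\nu)}\leq C\chi$. Also $w\leq C$, so $\omega_\nu\leq Ce^{-\abs{t-w}}$. Thus \eqref{est:long1} follows from \eqref{eq:formula} and \eqref{est:trace}. By \eqref{eq:dell}, adding $16\ii S_0\Ga^j$ to $\La^j$ replaces $S$ by $S-S_0$, which vanishes on $I$. Now \eqref{est:trace2} gives \eqref{est:long2}.
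\end{proof}

\begin{lemma}\label{lem:short}
If $\si^j$ is short, there is a real number $A=\frac{16\pi}\ell+O(\ell^2)$ such that for $\Phi\in\Hol$
\begin{equation}\label{est:short}
\abs{\ip{\Phi}{\La^j-A\Ga^j}}\leq C\ell\Big(\max_{\partial\Col(\si)}\abs\Phi+\sum_\nu\int_w^{d_\nu}e^{w-t}\abs\Phi(\de_\nu(t))\,dt\Big)\leq C\ell\norm{\Phi^*}_{L^1(P^j)}.
\end{equation}
\end{lemma}

\begin{proof}
In the part of \eqref{eq:formula} that lies in $\Col(\si)$ we split off $b_0dz^2$. For this differential $\vp_\si=4\partial\ell_j(\Phi)/\ell$ is constant and $\vp_{\de_\nu}=-\vp_\si\cosh^{-2}t$. As $S$ has mean zero, its contribution is $A\,\partial\ell_j(\Phi)$ with
\[
A=\frac8\ell\sum_\nu\Big(\tanh d_\nu+\int_0^w\frac{\omega_\nu(t)}{\cosh^2t}\,dt\Big)=\frac8\ell\sum_\nu\Big(\arctan\sinh w+\frac{\tanh d_\nu}{\cosh w}\Big).
\]
Here $\arctan\sinh w=\frac\pi2-\frac\ell2+O(\ell^3)$, $1/\cosh w=\frac\ell2+O(\ell^3)$ and $1\geq\tanh d_\nu\geq\tanh w=1-O(\ell^2)$. This gives the expansion of $A$.

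Let $B=\max_{\partial\Col(\si)}\abs\Phi$, and note that $e^{-w}$ is comparable to $\ell$. By \eqref{est:decay}, the remainder $\Phi-b_0dz^2$ contributes at most $CB(\ell^2+\int_0^we^{-t}\ell^2e^{2t}dt)\leq CB\ell$. Outside the collar we use $\omega_\nu\leq C\ell e^{w-t}$. This proves the first inequality. The second follows from \eqref{est:trace}, because every unit ball centred on $\partial\Col(\si)$ meets $\Col(\si)\subset P^j$ in a set of area at least $c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Th} on the basis dual to $\partial\ell_j$}\label{sec:Th}

Each pair of pants lies in at most three of the sets $P^j$. Hence \eqref{est:max} gives
\begin{equation}\label{est:overlap}
\sum_j\norm{\Phi^*}^2_{L^2(P^j)}\leq C\norm\Phi_2^2 .
\end{equation}
By \eqref{eq:dell} and \eqref{est:trace2} we have $\abs{\partial\ell_j(\Phi)}^2\leq C\sinh(\ell_j/2)\norm{\Phi^*}^2_{L^2(P^j)}$. Summing over $j$ proves the first inequality of \eqref{est:frame}.

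Set $\hat\La^j=\La^j$ if $\si^j$ is short, and $\hat\La^j=\La^j+16\ii S_0\Ga^j$ if it is long. The previous bound, Lemmas \ref{lem:long} and \ref{lem:short}, and \eqref{est:S0} give
\[
\abs{\ip{\Phi}{\hat\La^j}}\leq C\big(\ell_j^{-1}+e^{\ell_j/4}\big)^{1/2}\norm{\Phi^*}_{L^2(P^j)} .
\]
By Cauchy-Schwarz and \eqref{est:overlap}, $\norm{\sum t_j\hat\La^j}_2^2\leq C\sum(\ell_j^{-1}+e^{\ell_j/4})\abs{t_j}^2$. For real $t_j$, \eqref{eq:split} shows that $\frac12\sum t_j\Th^j$ is the component of $\sum t_j\hat\La^j$ in $\mathcal V$, so it satisfies the same bound. We extend this to complex $t_j$ by treating real and imaginary parts separately. The choice $t_j=\partial\ell_j(\Phi)$ gives the second inequality of \eqref{est:frame}. \qed

\medskip
For a long curve $\si^k$, with $m=m_k$, the estimates \eqref{est:trace2} and \eqref{est:long2} give more precisely
\begin{equation}\label{est:GaTh}
\norm{\Ga^k}_2\leq Ce^{(\ell_k-m_k)/4},\qquad\norm{\Th^k}_2\leq Ce^{m_k/4}.
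\end{equation}

\subsection{Proof of Theorem \ref{thm:La} and Corollary \ref{cor:Psi} on the elements $\La^j$ and $\Psi^j$}\label{sec:La}

To obtain the sharp coefficient bound for two long curves we need one more lemma.

\begin{lemma}\label{lem:mean}
If $\si^k$ is long, then for every $j$
\[
\int_{\si^j}\abs{\Ga^k}\leq C\ell_j\big(e^{\ell_k/3}+\ell_k^{-1}e^{(\ell_k-m_k)/2}\big).
\]
\end{lemma}

\begin{proof}
By averaging along a lift of $\si^j$, it suffices to prove
\[
\int_J\abs{\Ga^k}\leq C\big(\ell_ke^{\ell_k/3}+e^{(\ell_k-m_k)/2}\big)
\]
for every segment $J$ of this lift of length $\ell_k/6$. We may assume that $\abs{\Ga^k}(p)>C_1e^{\ell_k/3}$ at some point $p$ of $J$, where $C_1$ is a large universal constant. By Lemma \ref{lem:collar} and \eqref{est:GaTh}, $p$ then lies in the collar of a short geodesic $\beta$, at a distance $t$ from $\beta$ for which
\[
\abs{G_{k\beta}}\geq\tfrac1{16}C_1e^{\ell_k/3}\ell_\beta\cosh^2t .
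\]
For large $C_1$ this is incompatible with \eqref{est:Gmixed}, so $\si^k$ crosses $\beta$ and hence the whole collar. Moreover $\abs{G_{k\beta}}\leq\norm{\Ga^k}_2\norm{\Ga^\beta}_2\leq Ce^{\ell_k/4}\ell_\beta^{1/2}$, which yields $\ell_\beta\cosh t\leq e^{-\ell_k/6}$.

Now $\ell_\beta\cosh t$ is the length of the circle of the collar through $p$. So a lift $\tilde\si^k$ passes within distance $e^{-\ell_k/6}$ of $p$. Along the lift of $\si^j$, which does not cross $\tilde\si^k$, the function $\sinh\dist(\cdot,\tilde\si^k)$ is a nonnegative solution of $f''=f$ on all of $\R$, so $\abs{f'}\leq f$. Thus $J$ stays within a universal distance $R$ of a unit speed segment of $\tilde\si^k$ of the same length. By \eqref{est:trace2}, \eqref{est:max} and \eqref{est:GaTh},
\[
\int_J\abs{\Ga^k}\leq\int_{\si^k}(\Ga^k)^*_R\leq Ce^{(\ell_k-m_k)/4}\norm{\Ga^k}_2\leq Ce^{(\ell_k-m_k)/2}.\qedhere
\]
\end{proof}

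\begin{proof}[Proof of Theorem \ref{thm:La}]
We first claim that for $q=1,2$, with conjugate exponent $q'$,
\begin{equation}\label{est:main-local}
\big\vert\ip{\Phi}{\La^j-\tfrac{16\pi}{\ell_j}\Ga^j}\big\vert\leq CF_{q'}(\ell_j)\norm{\Phi^*}_{L^q(P^j)}.
\end{equation}
For short $\si^j$ this follows from Lemma \ref{lem:short} and \eqref{est:trace2}. For long $\si^j$, the estimates \eqref{est:long2}, \eqref{est:trace2} and \eqref{est:S0} give the claim with the factor
\[
C\Big(e^{\frac m{2q}}+\frac{1+m}{\ell_j}e^{\frac{\ell_j-m}{2q}}\Big)\leq C\ell_j^{-1}e^{\frac{\ell_j}{2q}}\leq CF_{q'}(\ell_j).
\]
Together with \eqref{est:max} and \eqref{est:Bers} this proves \eqref{est:LaGa}. By \eqref{eq:split}, $\sum t_jD^j$ is the component of $\sum t_j(\La^j-\frac{16\pi}{\ell_j}\Ga^j)$ in $\ii\mathcal V$. Hence \eqref{est:main-local} and \eqref{est:overlap} also give \eqref{est:D2}.

Next we show that
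\begin{equation}\label{est:mu-sum}
\sum_{k:\,\ell_k\leq1}\ell_k^{-2}\abs{\mu^j_k}\leq C\ell_j .
\end{equation}
If $\si^j$ is long, the weights in \eqref{eq:formula} have total mass at most $C\ell_j$. By \eqref{eq:avoid} they are supported outside the collars of the short $\si^k$, so \eqref{est:Petersson} and Lemma \ref{lem:packing} give \eqref{est:mu-sum}. If $\si^j$ is short, then $\mu^j_k=\Ima\ip{\Ga^k}{\La^j-A\Ga^j}$, because $A$ and $G_{kj}$ are real. We use the first inequality of \eqref{est:short}, which involves only points outside all collars $\Col(\si^k)$. The two boundary circles of $\Col(\si^j)$ have bounded length, so each $N_{\si^k}$ varies on each of them by a bounded factor. We can therefore sum over $k$, and Lemma \ref{lem:packing} again gives \eqref{est:mu-sum}.

For short $\si^k$ we have $\norm{\Th^k}_2\leq C\ell_k^{-1/2}$. By \eqref{eq:cmu} and \eqref{est:mu-sum} we obtain the second estimate of \eqref{est:coeff}, and with it the first one for short $\si^k$. Now let $\si^k$ be long. If $\si^j$ is short, then \eqref{est:D2} and \eqref{est:GaTh} give
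\[
\abs{c^j_k}\leq\norm{\Th^k}_2\norm{\Ga^k}_2\norm{D^j}_2\leq C\ell_je^{\ell_k/4}.
\]
If $\si^j$ is long, then \eqref{est:long1}, Lemma \ref{lem:mean}, \eqref{est:GaTh} and $m_k\leq\ell_k/2$ give
\[
\abs{c^j_k}\leq Ce^{m_k/4}\Big(\norm{\Ga^k}_2+\int_{\si^j}\abs{\Ga^k}\Big)\leq C\ell_j\big(e^{11\ell_k/24}+\ell_k^{-1}e^{\ell_k/2}\big)\leq C\ell_jK(\ell_k).
\]
This completes the proof of \eqref{est:coeff}.

Finally, Lemma \ref{lem:collar} gives
\begin{equation}\label{est:sup}
\norm\Phi_\infty\leq C\norm\Phi_2+8\max_{\beta\text{ short}}\frac{\abs{\partial\ell_\beta(\Phi)}}{\ell_\beta}\leq C\eta^{-1/2}\norm\Phi_2+8\max_{k:\,\ell_k\leq1}\frac{\abs{\partial\ell_k(\Phi)}}{\ell_k},
\end{equation}
where for $\beta\notin\E$ we used \eqref{ass:eta} and $\norm{\Ga^\beta}_2\leq C\ell_\beta^{1/2}$. For $\Phi=D^j$ the last term is at most $C\ell_j\leq CF_2(\ell_j)$ by \eqref{est:mu-sum}. This proves the first estimate of \eqref{est:Dinfty}. Every simple closed geodesic outside $\E$ crosses one of the collars $\Col(\si^k)$. So \eqref{ass:L} implies \eqref{ass:eta} with $\eta=e^{-\bar L/2}\leq\log\coth(\bar L/4)$, and the second estimate follows.
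\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Psi}]
By \eqref{eq:sympl} and $\Ga^j=\sum_kG_{jk}\Th^k$, the expansion holds with
\[
a_j=\norm{\Ga^j}_2\norm{\Th^j}_2\geq1,\qquad\tilde c^j_k=-G_{jk}\norm{\Th^k}_2/\norm{\Ga^j}_2 .
\]
Note that $\norm{\Ga^j}_2^2\geq\ell_j/32\pi$ by \eqref{eq:Riera}. If one of the two curves is short, the bound on $\tilde c^j_k$ follows from \eqref{est:Gshort}, \eqref{est:Gmixed} and Proposition \ref{prop:Th}. If both are long, then $\abs{\tilde c^j_k}\leq a_k\leq Ce^{\ell_k/4}$ by \eqref{est:GaTh}. For long $\si^j$, the bound on $a_j$ also follows from \eqref{est:GaTh}, and the $L^\infty$-bound follows by applying \eqref{est:sup} and \eqref{est:Gmixed} to each of the two terms.

For short $\si^j$, Theorem \ref{thm:La} gives $\Th^j=\frac{32\pi}{\ell_j}\Ga^j+\Upsilon$ with $\norm\Upsilon_2\leq C\ell_j$ and $\norm\Upsilon_\infty\leq C\eta^{-1/2}\ell_j$. The projection of $\Th^j$ onto $\C\Ga^j$ is $\Ga^j/G_{jj}$. Hence $\norm{\Th^j}_2^2\leq G_{jj}^{-1}+C\ell_j^2$, and $a_j\leq1+C\ell_j^3$. By \eqref{est:Gshort} we conclude that
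\[
-\Om^j=(1+O(\ell_j^3))\frac{\Ga^j}{\norm{\Ga^j}_2}+\frac{\Upsilon}{\norm{\Th^j}_2}.
\]
This gives the last claim, since $\norm{\Ga^j}_\infty\leq C$ by \eqref{est:Gshort} and the first inequality of \eqref{est:sup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp} on the optimality of the rates}\label{sec:sharp}

\begin{proof}[Proof of (a)]
Let $M$ be the double of a pair of pants with boundary curves $\si^1,\si^2,\beta$ of lengths $\ell_1,\ell_2$ and $\ell_\beta=\ell_0$. The reflection in the seams preserves these lengths and reverses the twists of the decomposition $\{\si^1,\si^2,\beta\}$. These twists are therefore stationary in the directions $\Rea\Ga^1$ and $\Rea\Ga^2$.

The two seams from $\si^1$ to $\beta$ form an arc that joins the two sides of $\si^1$. Apply one Dehn twist about $\beta$ to this arc and let $\alpha$ be the resulting orthogeodesic. Let $\si^3$ bound a regular neighbourhood of $\si^1\cup\alpha$, so that $\alpha$ is a seam of $\E=\{\si^1,\si^2,\si^3\}$.

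In $\Hyp$, a lift of $\alpha$ is symmetric under the half-turn about its intersection with a lift of $\beta$. This point has distance $\ell_\beta/2$ from the feet of the old seams on $\beta$. Let $h$ be the length of the old seams. Each foot of $\alpha$ is displaced from the old foot by the distance $x$ given by the trirectangle formula and \eqref{eq:seam}:
\[
\tanh x=\frac{\tanh(\ell_\beta/2)}{\cosh h}=\frac{\sinh(\ell_1/2)\sinh(\ell_\beta/2)\tanh(\ell_\beta/2)}{\cosh(\ell_2/2)+\cosh(\ell_1/2)\cosh(\ell_\beta/2)} .
\]
The half-turn preserves orientation, so the two displacements are in opposite directions along $\si^1$. On the locus of doubles, the twist of $\E$ is thus $\psi_1=\pm4\pi x/\ell_1+\text{const}$. Moreover
\[
\frac x{\ell_1}=\frac{\ell_\beta^2}{16}\,Z(\ell_1^2,\ell_2^2,\ell_\beta^2),\qquad Z(0)=1,\quad\partial_1Z(0)=-\tfrac1{48},\quad\partial_2Z(0)=-\tfrac1{16},
\]
with $Z$ analytic near $0$.

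Let $k\in\{1,2\}$. By \eqref{est:Gshort}, in the direction $\Rea\Ga^k$ the derivative of $\ell_k^2$ is at least $\ell_k^2/8\pi$, while the logarithms of the other two lengths have derivatives $O(\ell_0\ell_k^2)$. If $\ell_0$ is a sufficiently small universal constant, then $\abs{d\psi_1(\Rea\Ga^k)}\geq c\ell_k^2$. By \eqref{eq:sympl} this means $\abs{\mu^1_k}\geq c\ell_1\ell_k^2$. Both $\abs{c^1_k}$ and $\norm{D^1}_2$ are at least $\abs{\mu^1_k}/\norm{\Ga^k}_2\geq c\ell_1\ell_k^{3/2}$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Write $L=\ell_1$. Take pairs of pants $P_1,\dots,P_n$, where $P_i$ is bounded by $\si^i$, $\si^{i+1}$ (indices modulo $n$) and a curve of length $b_i$. Glue them in a ring so that the seams from $\si^i$ to $\si^{i+1}$ form a closed curve, and glue the remaining boundary curves in pairs of equal length. Then slide one pair of pants by a distance $\tau$ along its two ring curves, in the same direction on both. We choose
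\begin{itemize}
\item for (b): $n=2$, $\ell_1=\ell_2=L$, $b_1=b_2=1$, and we slide $P_1$ by $\tau=1$;
\item for (c): $n=4$, $(\ell_i)=(L,L,2L,2L)$, $(b_i)=(1,L,1,L)$, and we slide $P_3$ by $\tau=L/4$.
\end{itemize}

By \eqref{eq:seam} these seams have length $O(e^{-L/2})$, and that of $P_3$ has length $O(e^{-L})$. At distance $\tau$ from a seam of length $h\leq 1$, the two boundary curves are at most $Ch\cosh\tau$ apart. So in both cases a loop of length at most $Ce^{-L/2}$ crosses each of $\si^1,\dots,\si^n$ once. Follow it from $\si^1$ through $N$ full turns, $1\leq N\leq e^{L/2}$, and then on to $\si^i$. These paths have bounded length. They give different terms in \eqref{eq:Riera}, because the algebraic intersection number with $\si^1$ vanishes on $\si^1$ and $\si^i$ but not on the loop. Hence
\begin{equation}\label{est:Glower}
G_{1i}\geq ce^{L/2}\qquad\text{for }i=1,\dots,n .
\end{equation}

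Consider a pair of pants with boundary lengths $(\ell,\ell,1)$, and the arc $\de$ that belongs to a boundary curve of length $\ell$. Then \eqref{eq:pants} gives $\sinh d\geq1$, and $y\leq1$ for the pentagon with $b=1$. So $r_\nu\leq1$, and the two feet lie at distance $y\leq 1$ on either side of the point opposite to the foot of the short seam.

In case (b) the feet on $\si^1$ are therefore at $\frac L2\pm y$ on one side and at $\frac L2-1\pm y$ on the other. It follows that $m\leq5$ and $\abs{S_0}=1/L$. By \eqref{est:long2}, \eqref{est:GaTh} and \eqref{est:Glower}, for large $L$,
\[
\abs{\mu^1_1}\geq16G_{11}/L-C\norm{\Ga^1}_2\geq ce^{L/2}/L .
\]
Thus $\norm{D^1}_2\geq\abs{\mu^1_1}/\norm{\Ga^1}_2\geq cF_2(L)$. H\"older's inequality and \eqref{est:trace} give
\[
\abs{\mu_1^1}\leq\int_{\si^1}\abs{D^1}\leq\norm{D^1}_\infty^{\frac12}\Big(\int_{\si^1}\chi\abs{D^1}^2\Big)^{\frac14}\Big(\int_{\si^1}\chi^{-\frac13}\Big)^{\frac34}\leq Ce^{L/8}\norm{D^1}_\infty^{\frac12}\norm{D^1}_2^{\frac12}.
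\]
Since $\norm{D^1}_2\leq CF_2(L)$, we obtain $\norm{D^1}_\infty\geq cF_\infty(L)$.

In case (c) we parametrise $\si^3$ from the foot of the seam that comes from $\si^2$, in a suitable direction. The feet are at $\pm\frac L2$ on the side of $P_2$ and at $\frac{3L}4\pm y$ on the side of $P_3$, and all $r_\nu\leq1$ by \eqref{eq:pants}. On $(-\frac L2,\frac L2)$ the function $S$ equals a constant $S_1$. As $\abs{\int(S-S_1)}=L/4$, we have $\abs{S_1}=\frac18$. On the rest of $\si^3$ we have $\int\chi^{-1}\leq Ce^{3L/8}$. As in the proof of \eqref{est:long2} we get $\norm{\La^3+16\ii S_1\Ga^3}_2\leq Ce^{3L/16}$, and so
\[
\abs{\mu^3_1}\geq2G_{13}-Ce^{3L/16}\norm{\Ga^1}_2\geq ce^{L/2}.
\]
It remains to show that $\norm{\Th^1}_2\geq c$. Parametrise $\si^1$ and $\si^2$ by $x\in[-\frac L2,\frac L2]$, in the same direction, starting from the seam of $P_1$. Their unit tangent vectors at $x$ have distance at most $Ce^{\abs x-L/2}\leq C\chi(x)$, where $\chi$ is now the weight on $\si^1$. Cauchy's estimate gives $\abs{\vp_{\si^1}-\vp_{\si^2}}\leq C\chi\Phi^*_R$ along $\si^1$, for a universal $R$. Hence $\norm{\Ga^1-\Ga^2}_2\leq C$ by \eqref{est:trace} and \eqref{est:max}. As $\ip{\Th^1}{\Ga^1-\Ga^2}=1$, we get $\norm{\Th^1}_2\geq c$, and $\abs{c^3_1}\geq ce^{L/2}\geq c\ell_3K(\ell_1)$.
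\end{proof}

\begin{proof}[Proof of (d)]
Take two right-angled hexagons with alternate sides $\frac\eps2,\frac\eps2,\frac12$, where $\eps\leq1$. Glue them along the sides of length $\frac\eps2$ to an annulus in which the two sides of length $\frac12$ lie on different boundary components. Double the annulus along the seams, and glue the two boundary curves of the resulting two-holed torus to each other, compatibly with the reflection.

We obtain a surface of genus $2$ with a decomposition $\{\beta,\beta',\si^3\}$ of lengths $\eps,\eps,1$. The reflection preserves these three curves. The core $\si^1$ of the annulus, its mirror image $\si^2$ and $\si^3$ form a second decomposition $\E$. The curve $\si^1$ crosses the collars of $\beta$ and $\beta'$ once each, and is homotopic to a union of two seams and two sides of length $\frac\eps2$. So $\ell_1=4\log(1/\eps)+O(1)$, and $\ell_1$ takes every large value.

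Let $\Phi=\Ga^1-\Ga^2$. By symmetry $\Rea\partial\ell_\alpha(\Phi)=0$ for $\alpha=\beta,\beta',\si^3$. For $\alpha=\si^3$ the imaginary part vanishes as well. Two disjoint geodesics in $\Hyp$ that cross a third one at points at most $\eps$ apart, at angles $\vartheta_1$ and $\vartheta_2$, satisfy $\abs{\cos\vartheta_1-\cos\vartheta_2}\leq\eps$. Indeed, the order of their endpoints gives $\abs{\log\tan\frac{\vartheta_1}2-\log\tan\frac{\vartheta_2}2}\leq\eps$. The cosine formula therefore gives $\abs{\partial\ell_\beta(\Phi)}+\abs{\partial\ell_{\beta'}(\Phi)}\leq C\eps$. Proposition \ref{prop:Th} for $\{\beta,\beta',\si^3\}$ now yields $\norm\Phi_2\leq C\eps^{1/2}$. Since $\ip{\Th^1}\Phi=1$, we conclude that $\norm{\Th^1}_2\geq c\eps^{-1/2}\geq ce^{\ell_1/8}$.
\end{proof}

\begin{proof}[Proof of (e)]
We use measured laminations \cite{FLP}. By Kerckhoff's results \cite[Section 2]{Ker} and twist-length duality, the map $\sum t_i\alpha_i\mapsto\sum t_i\Ga^{\alpha_i}$ extends from weighted multicurves to a continuous injective map $\lambda\mapsto\Ga^\lambda$ on the measured laminations of $M$.

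Set $\eps=2\eta$. Let $M$ be the double of a pair of pants with boundary curves $\si^1,\beta,\beta'$ of lengths $\ell_1,1,\eps$. All other simple closed geodesics are long, so \eqref{ass:eta} holds for every decomposition that contains $\si^1$. For $\Upsilon=\Ga^\beta+\eps^{-1/2}\Ga^{\beta'}$ define
\[
W=\Ga^1-\frac{\ip{\Ga^1}\Upsilon}{\norm\Upsilon_2^2}\Upsilon,\qquad\Th_0=\frac W{\norm W_2^2}.
\]
By \eqref{est:Gshort} we have $\norm\Upsilon_2\leq C$, $\ip\Upsilon{\Ga^{\beta'}}\geq c\eps^{1/2}$, $G_{1\beta'}\leq C\ell_1^2\eps^2$ and $\norm W_2^2\leq C\ell_1$. The seam from $\si^1$ to $\beta$ has $\cosh h\leq C/\ell_1$, so $\ip{\Ga^1}\Upsilon\geq c\ell_1^2$ by \eqref{eq:Riera}. For small $\eps$ we deduce
\begin{equation}\label{est:Th0}
\abs{\partial\ell_{\beta'}(\Th_0)}\geq c\ell_1\eps^{1/2}.
\end{equation}

Take a separating curve that is disjoint from $\si^1$ and crosses both $\beta$ and $\beta'$. Its images under suitable high powers of the Dehn twists about $\beta$ and $\beta'$ converge projectively to $\beta+\eps^{-1/2}\beta'$. We can thus choose a separating geodesic $\si^2$, disjoint from $\si^1$, such that \eqref{est:Th0} still holds, with $c$ halved, when $\Th_0$ is defined with $\Upsilon=\Ga^2$. Then $\Th_0$ is a real combination of $\Ga^1$ and $\Ga^2$ with $\partial\ell_1(\Th_0)=1$ and $\partial\ell_2(\Th_0)=0$.

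Let $Y$ be the one-holed torus bounded by $\si^2$ that does not contain $\si^1$. Let $\Xi$ span the complex line orthogonal to $\Ga^1$ and $\Ga^2$, with its phase chosen so that $t=\partial\ell_{\beta'}(\Xi)/\partial\ell_{\beta'}(\Th_0)$ is real. For every choice of $\si^3$ in $Y$,
\[
\Th^1=\Th_0+\zeta\,\Xi,\qquad\zeta=-\ip{\Th_0}{\Ga^3}/\ip\Xi{\Ga^3},\qquad\ip{\Th_0}{\Ga^3}\in\R .
\]
The map $\lambda\mapsto\ip\Xi{\Ga^\lambda}$ is injective on the measured laminations in the interior of $Y$, including the zero lamination. Indeed, if $\lambda$ and $\lambda'$ have the same image, then $\Ga^\lambda-\Ga^{\lambda'}$ is a combination of $\Ga^1$ and $\Ga^2$. Its coefficients are real, because its products with $\Ga^1$ and $\Ga^2$ are real. After moving negative terms to the other side, Kerckhoff's injectivity gives $\lambda=\lambda'$.

The argument of $\ip\Xi{\Ga^\lambda}$ thus defines a continuous injective map from the circle of projective laminations of $Y$ to the unit circle, and such a map is onto. Simple closed curves are dense, so we can choose $\si^3$ with $\abs{\Rea\zeta}\leq\abs{\Ima\zeta}$. Then $\abs{1+t\zeta}\geq2^{-1/2}$, and \eqref{est:Th0} gives $\abs{\partial\ell_{\beta'}(\Th^1)}\geq c\ell_1\eps^{1/2}$. On the other hand, \eqref{est:LaGa} and \eqref{eq:dell} give
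\[
\abs{\partial\ell_{\beta'}(\La^1)}\leq\tfrac{16\pi}{\ell_1}G_{1\beta'}+C\eps\ell_1\leq C\eps\ell_1 .
\]
For small $\eps$ we conclude that $\norm{D^1}_\infty\geq8\abs{\partial\ell_{\beta'}(D^1)}/\eps\geq c\ell_1\eps^{-1/2}$.
\end{proof}

\appendix
\section{Collars and pentagons}

The following facts can be found in \cite[Chapters 2--4]{Buser}. A simple closed geodesic $\si$ of length $\ell$ has an embedded open collar $\Col(\si)$ of half-width $w=\log\coth(\ell/4)$, so that $\sinh w\sinh(\ell/2)=1$. In the coordinate $z=s+\ii\theta\in(-X,X)\times S^1$ its metric is $\rho^2\abs{dz}^2$, where
\[
\rho=\frac\ell{2\pi\cos(\ell s/2\pi)}=\frac{\ell\cosh t}{2\pi},\qquad X=\frac{2\pi}\ell\arctan\sinh w,
\]
and $t$ is the distance to $\si$. Disjoint geodesics have disjoint collars. Short geodesics are pairwise disjoint, and outside their collars the injectivity radius is at least $\frac12$.

In a pair of pants with boundary lengths $\ell,\ell',b$, the seam between the first two boundary curves has length $h$ with
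\begin{equation}\label{eq:seam}
\cosh h=\frac{\cosh(b/2)+\cosh(\ell/2)\cosh(\ell'/2)}{\sinh(\ell/2)\sinh(\ell'/2)} .
\end{equation}
A right-angled pentagon with consecutive sides $s_1,\dots,s_5$ satisfies
\begin{equation}\label{eq:pentagon}
\cosh s_1=\sinh s_3\sinh s_4=\coth s_2\coth s_5 .
\end{equation}

\begin{lemma}\label{lem:pentagon}
Let $d,y,h$ be consecutive sides of a right-angled pentagon $Q$ whose interior is embedded in $M$. Parametrise the middle side by the distance $x\in[0,y]$ from the side $d$, and set $r=\log\coth d$. Then $r\leq y$, and every continuous $f\geq0$ on $M$ satisfies
\[
\int_0^ye^{-\abs{x-r}}f(x)\,dx\leq2\int_Qf^* .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pentagon} we have $e^r=\tanh h\cosh y\leq e^y$. In Fermi coordinates $(x,t)$ along the middle side, $Q$ is given by $0\leq x\leq y$ and
\[
0\leq\tanh t\leq\min\big(\tanh d\cosh x,\ \tanh h\cosh(y-x)\big).
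\]
The first entry is at least $\frac12e^{x-r}$. The second equals $e^r\cosh(y-x)/\cosh y\geq e^{r-x}$. So $Q$ contains the region $0\leq t\leq\frac12e^{-\abs{x-r}}$. On this region $f^*(x,t)\geq f(x,0)$, and the area element is at least $dx\,dt$.
\end{proof}

\end{document}
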